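\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tp}{\operatorname{top}}

\title{A short proof of the slow entropy formula\\ for abelian unipotent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanigowski, Kunde, Vinhage and Wei computed the metric and topological polynomial slow entropy of every abelian unipotent action on a finite volume homogeneous space. We give a short, self-contained proof of their formula, which treats compact and noncompact spaces together. The main step, that Hamming close orbits are Bowen close, becomes an induction on the size of a cube. It uses the pigeonhole principle and the equivalence of two norms on a space of polynomials. No Remez-type inequality, covering theorem, ergodic theorem or special basis of the Lie algebra is needed.
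\end{abstract}

\section{Introduction}

Entropy counts distinguishable orbit segments on the exponential scale. It therefore says nothing about parabolic systems, whose orbits drift apart at polynomial speed. The \emph{slow entropy} of Katok and Thouvenot \cite{KT} makes the same count on a scale adapted to the system; see \cite{KKW} for a survey. For unipotent flows the appropriate scale is polynomial, and the invariant was computed by Kanigowski, Vinhage and Wei \cite{KVW}. Kanigowski, Kunde, Vinhage and Wei \cite{KKVW} then found the formula for abelian unipotent groups of any dimension. The purpose of this paper is to give a simpler proof of that formula.

Throughout, $G$ is a connected Lie group with Lie algebra $\mf g$, $\Gamma$ is a lattice in $G$, and $X=G/\Gamma$ carries its invariant probability measure $\mu$. We fix an \emph{abelian $\ad$-unipotent subalgebra} $\mf u\subset\mf g$, that is, an abelian subalgebra of dimension $k\ge1$ such that $\ad_W$ is nilpotent for all $W\in\mf u$. Any linear isomorphism $s\mapsto U_s$ from $\R^k$ to $\mf u$ gives an action $s\cdot x=\exp(U_s)x$ of $\R^k$ on $X$. Put $\tilde{\mf g}_{-1}=\{0\}$ and
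\[
\tilde{\mf g}_i=\{Y\in\mf g:\ \ad_{W_1}\cdots\ad_{W_{i+1}}Y=0\text{ for all }W_1,\dots,W_{i+1}\in\mf u\},\qquad i\ge0.
\]
These spaces increase with $i$. Commuting nilpotent operators are strictly triangular in a common basis, so $\tilde{\mf g}_m=\mf g$ for some $m\geq 1$. Choose a complement $\mf g_i$ of $\tilde{\mf g}_{i-1}$ in $\tilde{\mf g}_i$. Then $\mf g=\mf g_0\oplus\dots\oplus\mf g_m$, and we set
\[
h=\sum_{i=0}^m i\dim\mf g_i .
\]
A \emph{norm-induced F{\o}lner sequence} is a sequence $F_n=nF_1$, where $F_1$ is the closed unit ball of some norm on $\R^k$.

\begin{theorem}[{\cite[Theorem 1.1]{KKVW}}]\label{thm:main}
For every norm-induced F{\o}lner sequence, the metric and the topological polynomial slow entropy of the action of $\exp(\mf u)$ on $G/\Gamma$ exist and are equal to
\[
\frac hk=\frac1{\dim\mf u}\sum_{i=0}^m i\dim\mf g_i .
\]
\end{theorem}

\begin{remark}
The space need not be compact and the action need not be ergodic. For $k=1$, the number $\dim\mf g_i$ counts the Jordan blocks of $\ad_{U_1}$ of size greater than $i$. A block of size $b$ thus contributes $\binom b2$ to $h$, as in the formula of \cite{KVW}.
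\end{remark}

The difficulty in Theorem \ref{thm:main} is the lower bound for the metric slow entropy. One must show that two orbits which are close most of the time stay close all the time, although a priori they could separate and meet again many times. The known proofs estimate the total duration of these encounters. For flows, \cite{KVW} does so by using the order of $\R$. In higher rank, \cite[Lemmas 4.9 and 5.1]{KKVW} bounds each encounter by the Brudnyi--Ganzburg inequality and sums the bounds by the Besicovitch covering theorem. The noncompact case is treated there by a second argument, which also invokes a pointwise ergodic theorem. The recent $S$-arithmetic extension \cite{Im} takes its lower bound from \cite{KVW}.

We follow a single encounter instead. If few times in a cube are bad, then the same holds in some subcube of half the side length. By induction, the displacement between the two orbits is smaller than the injectivity radius on all of that subcube. It is then much smaller at the good times, and hence small on average. Since it is a polynomial, it remains below the injectivity radius on the original cube, which closes the induction. This is Lemma \ref{lem:key}, and it is the new part of the proof. Excursions out of a compact set are simply counted as bad times. A second simplification is Lemma \ref{lem:volume}, where a comparison of seminorms with equal kernels replaces the generalized chain basis of \cite[Section 3.1]{KKVW}.

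The remaining ideas are not new. The overall plan of comparing Hamming balls with Bowen balls is that of \cite{KVW,KKVW}, and rescaling followed by a comparison of norms on polynomials already appears in \cite[Lemma 3.7]{KKVW}. Counting orbits through the volume of Bowen balls goes back to Bowen \cite{Bo}, and was carried out for nilsystems by Host, Kra and Maass \cite{HKM}. Proposition \ref{prop:goodwyn} is the slow Goodwyn inequality of \cite[Proposition 2]{KT}, whose standard proof we include. The use of polynomial divergence is classical in the work of Margulis, Dani and Ratner, and the selection of a subcube by its density is a familiar device from real analysis.

\subsection*{Plan of the paper}
The two entropies are defined in Sections \ref{sec:deftop} and \ref{sec:defmet}. Section \ref{sec:prelim} collects elementary facts about $G/\Gamma$. Section \ref{sec:top} bounds the topological slow entropy from above. Section \ref{sec:metric} shows that the metric slow entropy is at most the topological one, bounds it from below, and concludes. No result of the papers cited above is assumed; references to \cite{KKVW} use the numbering of its arXiv version.

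\subsection{Topological slow entropy}\label{sec:deftop}
Fix a Euclidean norm $\|\cdot\|$ on $\mf g$. It defines a right-invariant Riemannian metric on $G$, and hence a distance $d$ on $X$. We write $|\cdot|$ for Lebesgue measure on $\R^k$ and on $\mf g$. The \emph{Bowen distance} over $F_n$ is $\sup_{s\in F_n}d(s\cdot x,s\cdot y)$. For a compact set $K\subset X$, let $N_B(F_n,\ve,K)$ be the least number of open Bowen balls of radius $\ve$ that cover $K$.

\begin{definition}
The \emph{upper topological polynomial slow entropy} is
\[
\overline h_{\tp}=\sup_K\lim_{\ve\to0}\limsup_{n\to\infty}\frac{\log N_B(F_n,\ve,K)}{\log|F_n|}.
\]
With $\liminf$ in place of $\limsup$ one obtains the lower entropy $\underline h_{\tp}$. When the two agree, their value is the \emph{topological polynomial slow entropy}.
\end{definition}

\subsection{Metric slow entropy}\label{sec:defmet}
Let $\mc P$ be a finite Borel partition of $X$. The \emph{Hamming distance} over $F_n$ is the pseudometric
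\[
d_H(x,y)=\frac{|\{s\in F_n:\ s\cdot x\text{ and }s\cdot y\text{ lie in different atoms of }\mc P\}|}{|F_n|}.
\]
Let $N_H(F_n,\ve,\mc P)$ be the least number of open Hamming balls of radius $\ve$ whose union has measure greater than $1-\ve$.

\begin{definition}
The \emph{upper metric polynomial slow entropy} is
\[
\overline h_\mu=\sup_{\mc P}\lim_{\ve\to0}\limsup_{n\to\infty}\frac{\log N_H(F_n,\ve,\mc P)}{\log|F_n|}.
\]
The lower entropy $\underline h_\mu$ and the \emph{metric polynomial slow entropy} are defined as in the topological case.
\end{definition}

Both $N_B$ and $N_H$ are nonincreasing in $\ve$, so the limits in $\ve$ are suprema.

\section{Preliminaries on homogeneous spaces}\label{sec:prelim}

\subsection{Local charts}\label{sec:charts}
Write $B_r=\{Y\in\mf g:\|Y\|<r\}$. For every compact $K\subset X$ there are $r>0$ and $\kappa\ge1$ such that, for all $x\in K$,
\begin{gather}
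Y\mapsto\exp(Y)x\ \text{ is injective on }B_r,\label{eq:inj}\\
\kappa^{-1}|E|\le\mu(\exp(E)x)\le\kappa|E|\quad\text{for all Borel sets }E\subset B_r.\label{eq:chart}
\end{gather}
Indeed, since $\Gamma$ is discrete and $K$ is compact, the maps $g\mapsto gx$, $x\in K$, are injective on a common neighborhood of the identity. There they carry a fixed Haar measure of the unimodular group $G$ to $\mu$. In exponential coordinates near the identity, this Haar measure has a continuous positive density.

We also note that the path $t\mapsto\exp(tY)x$ has speed $\|Y\|$, so
\begin{equation}\label{eq:dist}
d(\exp(Y)x,x)\le\|Y\|\qquad\text{for all }x\in X,\ Y\in\mf g.
\end{equation}

\subsection{The adjoint action}
For $Y\in\mf g$ and $s\in\R^k$ put
\[
Y(s)=\Ad(\exp U_s)Y=\sum_{j=0}^m\frac1{j!}\ad_{U_s}^jY.
\]
The map $s\mapsto Y(s)$ belongs to the finite-dimensional space $\mc V$ of polynomial maps $\R^k\to\mf g$ of degree at most $m$. It describes the displacement between two orbits:
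\begin{equation}\label{eq:shear}
y=\exp(Y)x\quad\Longrightarrow\quad s\cdot y=\exp(Y(s))(s\cdot x)\ \text{ for all }s\in\R^k.
\end{equation}
For a compact set $A\subset\R^k$ and $\rho>0$, define the \emph{linearized Bowen ball}
\[
D(A,\rho)=\Big\{Y\in\mf g:\ \sup_{s\in A}\|Y(s)\|<\rho\Big\}.
\]
If $0\in A$, then $D(A,\rho)\subset B_\rho$.

\subsection{Time spent outside a compact set}

\begin{lemma}\label{lem:markov}
Let $0<\theta<1$ and let $K\subset X$ be compact with $\mu(X\setminus K)<\theta^2$. Then for every $n$ the set
\[
L_n(K,\theta)=\big\{x\in K:\ |\{s\in F_n:s\cdot x\notin K\}|\le\theta|F_n|\big\}
\]
has measure greater than $1-2\theta$.
\end{lemma}

\begin{proof}
By Fubini's theorem and the invariance of $\mu$, the proportion of $s\in F_n$ with $s\cdot x\notin K$ has mean $\mu(X\setminus K)<\theta^2$. By Markov's inequality, it exceeds $\theta$ on a set of measure less than $\theta$. The set $X\setminus K$ also has measure less than $\theta$.
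\end{proof}

\section{Topological slow entropy}\label{sec:top}

\subsection{Volume of linearized Bowen balls}

\begin{lemma}\label{lem:volume}
Let $A\subset\R^k$ be compact with nonempty interior, and let $\rho>0$. There is $C>0$ such that
\[
C^{-1}n^{-h}\le|D(nA,\rho)|\le Cn^{-h}\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
We write $\asymp$ for equality up to positive factors bounded above and below independently of $n$ and $Y$. Denote by $p^{(j)}$ the homogeneous part of degree $j$ of $p\in\mc V$. Both $\sup_A\|p\|$ and $\max_j j!\sup_A\|p^{(j)}\|$ are norms on $\mc V$, so they are equivalent. Taking $p(s)=Y(ns)$ gives
\[
\sup_{s\in nA}\|Y(s)\|\asymp\max_{0\le j\le m}n^jq_j(Y),\qquad\text{where }q_j(Y)=\sup_{s\in A}\|\ad_{U_s}^jY\|.
\]
The seminorm $q_j$ vanishes at $Y$ exactly when $\ad_W^jY=0$ for all $W\in\mf u$. As $\mf u$ is abelian, the multilinear map $(W_1,\dots,W_j)\mapsto\ad_{W_1}\cdots\ad_{W_j}Y$ is symmetric. By polarization, the kernel of $q_j$ is therefore $\tilde{\mf g}_{j-1}$.

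Write $Y=\sum_iY_i$ with $Y_i\in\mf g_i$. The seminorm $\max_{i\ge j}\|Y_i\|$ has the same kernel. Both seminorms are thus norms on $\mf g/\tilde{\mf g}_{j-1}$, and they are equivalent. Since $n\ge1$,
\[
\sup_{s\in nA}\|Y(s)\|\asymp\max_{j}\max_{i\ge j}n^j\|Y_i\|=\max_in^i\|Y_i\|.
\]
So $D(nA,\rho)$ lies between two sets of the form $\{Y:\|Y_i\|<cn^{-i}\text{ for all }i\}$, with $c>0$ independent of $n$. The volume of such a set is a constant times $\prod_in^{-i\dim\mf g_i}=n^{-h}$.
\end{proof}

\subsection{Covering by Bowen balls}

\begin{proposition}\label{prop:upper}
For every compact $K\subset X$ and every $\ve>0$ there is $C>0$ such that $N_B(F_n,\ve,K)\le Cn^h$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Take $r$ for $K$ as in Section \ref{sec:charts}, and let $\rho=\min(r,\ve/2)$. By \eqref{eq:dist} and \eqref{eq:shear}, the Bowen ball of radius $\ve/2$ around $x\in K$ contains $\exp(D(F_n,\rho))x$. By \eqref{eq:chart} and Lemma \ref{lem:volume}, its measure is at least $cn^{-h}$, where $c>0$ does not depend on $x$ or $n$. Points of $K$ at mutual Bowen distance at least $\ve$ are centers of disjoint such balls, so there are at most $n^h/c$ of them. The Bowen balls of radius $\ve$ around a maximal family of such points cover $K$.
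\end{proof}

\section{Metric slow entropy}\label{sec:metric}

\subsection{Comparison with topological slow entropy}

\begin{proposition}\label{prop:goodwyn}
For every finite Borel partition $\mc P$ and every $\ve\in(0,1)$ there are a compact set $K$ and $\eta>0$ such that $N_H(F_n,\ve,\mc P)\le N_B(F_n,\eta,K)$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $\theta=\ve/3$. By regularity of $\mu$, choose a compact subset of each atom so that the union $K$ of these sets satisfies $\mu(X\setminus K)<\theta^2$. Choose $\eta>0$ so that points of $K$ in different atoms are at distance at least $2\eta$. Let $L=L_n(K,\theta)$; by Lemma \ref{lem:markov}, $\mu(L)>1-\ve$.

Suppose that $x,y\in L$ lie in one Bowen ball of radius $\eta$. For $s\in F_n$, the points $s\cdot x$ and $s\cdot y$ share an atom whenever both are in $K$. Hence $d_H(x,y)\le2\theta<\ve$. Given a cover of $K$ by Bowen balls of radius $\eta$, pick a point of $L$ in each ball that meets $L$. The Hamming balls of radius $\ve$ around these points cover $L$.
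\end{proof}

\subsection{From closeness at most times to closeness at all times}

By a \emph{cube} we mean a closed cube in $\R^k$ of positive side length with edges parallel to the axes. Halving all edges divides it into $2^k$ \emph{children}. There is a constant $C_0\ge1$ such that, for every cube $Q$, every child $Q'$ of $Q$ and every $p\in\mc V$,
\begin{equation}\label{eq:norms}
\sup_{s\in Q}\|p(s)\|\le\frac{C_0}{|Q'|}\int_{Q'}\|p(s)\|\,ds.
\end{equation}
Indeed, an affine change of variables preserves $\mc V$ and reduces this to the case $Q=[0,1]^k$, $Q'=[0,\frac12]^k$. In that case both sides are norms on $\mc V$. We fix
\[
\beta=\frac1{3C_0}.
\]
This constant does not depend on the compact set in the next lemma.

\begin{lemma}\label{lem:key}
Let $K\subset X$ be compact, let $r$ satisfy \eqref{eq:inj}, and let $x,y\in X$. Call $s\in\R^k$ \emph{good} if
\[
s\cdot x\in K\quad\text{and}\quad s\cdot y=\exp(Z)(s\cdot x)\ \text{ for some }Z\in B_{\beta r},
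\]
and \emph{bad} otherwise. If the bad times in a cube $Q$ have measure at most $\beta|Q|$, then $y=\exp(Y)x$ for some $Y\in D(Q,r)$.
\end{lemma}

\begin{proof}
Choose $\ell>0$ so that $\Ad(\exp U_t)$ has operator norm at most $2$ for all $t\in[-\ell,\ell]^k$. We prove the lemma for cubes of side at most $2^j\ell$, by induction on $j\ge0$.

Let $j=0$. The cube $Q$ contains a good time $s_0$. Let $Z$ be the corresponding vector and put $Y=Z(-s_0)$. Then $y=\exp(Y)x$ by \eqref{eq:shear}, and $\|Y(s)\|=\|Z(s-s_0)\|\le2\beta r$ for $s\in Q$. As $2\beta<1$, we have $Y\in D(Q,r)$.

Let $j\geq 1$. By the pigeonhole principle, $Q$ has a child $Q'$ in which the bad times have measure at most $\beta|Q'|$. By induction, $y=\exp(Y)x$ for some $Y\in D(Q',r)$. Consider a good time $s\in Q'$, with corresponding vector $Z$. By \eqref{eq:shear},
\[
\exp(Y(s))(s\cdot x)=s\cdot y=\exp(Z)(s\cdot x).
\]
Here $s\cdot x\in K$ and $Y(s),Z\in B_r$, so $Y(s)=Z$ by \eqref{eq:inj}. Thus $\|Y(s)\|<\beta r$ at the good times of $Q'$, while $\|Y(s)\|<r$ at its bad times. The average of $\|Y(s)\|$ over $Q'$ is therefore at most $2\beta r$, and \eqref{eq:norms} gives
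\[
\sup_{s\in Q}\|Y(s)\|\le2C_0\beta r<r.
\]
So the same vector $Y$ lies in $D(Q,r)$.
\end{proof}

\subsection{Covering by Hamming balls}

\begin{proposition}\label{prop:lower}
There are a finite Borel partition $\mc P$ and $\theta,c>0$ such that $N_H(F_n,\theta,\mc P)\ge cn^h$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Fix a cube $Q\subset F_1$ centered at $0$, and put
\[
\theta=\frac{\beta|Q|}{3|F_1|}\le\frac19 .
\]
Choose a compact set $K$ with $\mu(X\setminus K)<\theta^2$, and take $r,\kappa$ for $K$ as in Section \ref{sec:charts}. Let $V$ be an open neighborhood of the identity with $VV^{-1}\subset\exp(B_{\beta r})$. By compactness, $K$ splits into finitely many Borel pieces, each contained in a set $Vz$ with $z\in X$. Let $\mc P$ consist of these pieces and $X\setminus K$. If $z_1\in K$ and $z_2$ lies in the same atom, then $z_2\in\exp(B_{\beta r})z_1$.

Let $L=L_n(K,\theta)$, and let $H$ be a Hamming ball of radius $\theta$ that contains a point $x\in L$. Take any $y\in H$, so that $d_H(x,y)<2\theta$. A time $s$ can be bad for $x,y$ only if $s\cdot x\notin K$, or if $s\cdot x$ and $s\cdot y$ lie in different atoms. The bad times in $F_n$ therefore have measure at most
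\[
\theta|F_n|+2\theta|F_n|=\beta|nQ|.
\]
Since $nQ\subset F_n$, Lemma \ref{lem:key} applies to the cube $nQ$. It shows that $H\subset\exp(D(nQ,r))x$. As $x\in K$, \eqref{eq:chart} and Lemma \ref{lem:volume} give
\[
\mu(H)\le\kappa|D(nQ,r)|\le Cn^{-h},
\]
with $C$ independent of $H$ and $n$.

Now suppose that $N$ Hamming balls of radius $\theta$ cover a set of measure greater than $1-\theta$. By Lemma \ref{lem:markov}, those which meet $L$ cover a set of measure greater than $1-3\theta\ge\frac23$. Hence $NCn^{-h}\ge\frac23$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\log|F_n|=k\log n+\log|F_1|$, Propositions \ref{prop:lower} and \ref{prop:upper} give $\underline h_\mu\ge h/k$ and $\overline h_{\tp}\le h/k$. Proposition \ref{prop:goodwyn} gives $\underline h_\mu\le\underline h_{\tp}$ and $\overline h_\mu\le\overline h_{\tp}$. Therefore
\[
\frac hk\le\underline h_\mu\le\overline h_\mu\le\overline h_{\tp}\le\frac hk
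\qquad\text{and}\qquad
\frac hk\le\underline h_\mu\le\underline h_{\tp}\le\overline h_{\tp}\le\frac hk,
\]
and all four entropies equal $h/k$. \qed

\end{document}
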